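\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\srv}{\rho_{\mathrm{srv}}}
\newcommand{\tsk}{\rho_{\mathrm{task}}}
\newcommand{\eps}{\varepsilon}

\title{Server Problems That Are Easier Than Paging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it $k$-server problem\/} asks how to move $k$ servers in a metric
space so as to satisfy requests that arrive on-line. In the uniform
space, where the problem is paging, the best competitive factor of a
randomized algorithm is the harmonic number $H_k\approx\ln k$. Other
spaces are known to be harder. We show that a space can also be easier.
There are spaces with $k+1$ points whose optimal factor is
$$(2/\pi+o(1))\ln k .$$
The harmonic lower bound therefore does not extend from paging to all
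server problems, even asymptotically. The same is true for metrical task
systems.

Two distances are already enough to beat paging. We determine the
asymptotic factor of a random graph of degree about $k^\alpha$, with
adjacent points at distance one and all others at distance two. It is
below that of paging exactly when $0<\alpha<1/2$, and it falls to
$(4/5)\ln k$ at $\alpha=2/5$.
\end{abstract}

\section{Introduction}

Suppose that $k$ servers occupy points of a metric space. Points are
requested one at a time, and a server must be brought to each requested
point before the next request is seen. The cost is the total distance
traveled. A randomized on-line algorithm is {\it $c$-competitive\/} if,
on every request sequence fixed in advance, its expected cost is at most
$c$ times the optimum off-line cost plus a constant. When all distances
are equal, this is the paging problem.

For deterministic algorithms the shape of the space does not matter.
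Manasse, McGeoch and Sleator \cite{mms} proved that no factor below $k$
is possible in any space with more than $k$ points. A recent preprint of
Coester, Koutsoupias and Zbysi\'nski \cite{ckz} shows that $k$ can always
be achieved.

Fiat, Karp, Luby, McGeoch, Sleator and Young \cite{fklmsy} showed that
randomness changes the picture. For paging they proved a lower bound of
$H_k=1+1/2+\cdots+1/k$, which their marking algorithm attains when there
are $k+1$ pages. McGeoch and Sleator \cite{ms} attained it for any number
of pages. Fiat {\it et al.} left the analysis of non-uniform spaces as an
open problem.

Some non-uniform spaces are harder than paging. Karlin, Manasse, McGeoch
and Owicki \cite{kmmo} showed this for two servers on a long isosceles
triangle. Bubeck, Coester and Rabani \cite{bcr} found spaces with $k+1$
points that require $\Omega(\log^2k)$, and a recent preprint \cite{oai}
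gives a matching upper bound for all spaces. The order of the factor in
the hardest space is thus settled.

The question of the {\it easiest\/} space has been approached through
lower bounds that hold everywhere. The work of Karloff, Rabani and Ravid
\cite{krr}, of Blum, Karloff, Rabani and Saks \cite{bkrs}, and of Bartal
{\it et al.} \cite{bbm,blmn} led to the theorem of \cite{bcr} that every
space with more than $k$ points requires $\Omega(\log k)$. The
deterministic theory suggests that the exact statement should be that
every such space requires $H_k$, so that paging is the easiest server
problem. We know of no earlier example with a factor below $H_k$.

In this paper we show that this statement is false for every large $k$.
We construct spaces with $k+1$ points whose optimal factor is
$(2/\pi+o(1))\ln k$, which is about $0.64H_k$. Our algorithm works for
arbitrary task systems on these spaces. Hence the lower bound of $H_n$
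proved by Borodin, Linial and Saks \cite{bls} for the uniform task system
on $n$ states does not extend to all spaces either. We do not determine
the smallest possible constant; it is positive by \cite{bcr}.

The source of the saving can be seen in a simple case. With $n=k+1$
points exactly one point, the {\it hole}, has no server. In paging the
adversary pays for one move to hide its hole among $n$ points, and the
algorithm makes about $\ln n$ moves to find it. Now let each point be at
distance one from about $n^\alpha$ random neighbors, and at distance two
from the rest. As long as many more than $n^{1-\alpha}$ candidates remain,
the algorithm can go from one candidate to another along an edge. A
search of the whole space then costs it $(2-\alpha)\ln n$, while the
adversary pays two. The adversary may instead pay one and hide among
$n^\alpha$ neighbors, but that search costs the algorithm only
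$2\alpha\ln n$. Both ratios are below $\ln n$ if $0<\alpha<1/2$. With
many distances, balancing all such ratios leads to an integral operator
whose largest eigenvalue is $2/\pi$.

An actual adversary need not play in phases, and the algorithm does not
know how much the adversary has paid. We handle this by keeping one set
of candidates for each amount that it might have paid. The algorithm
stays in a set that gives a good balance between size and price. This
need not be the cheapest set.

Several of our tools are standard. Work functions were developed by
Chrobak and Larmore \cite{cl}. Staying at a uniformly random candidate is
the idea of \cite{bls} and of the marking algorithm. To choose among the
sets we follow a perturbed leader, as in Kalai and Vempala \cite{kv};
methods of this kind were applied to task systems by Blum and Burch
\cite{bb}. Random graphs and expanders appear in \cite{blmn} as spaces
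without large subsets that are close to ultrametrics.

Section 2 fixes the terminology, and Section 3 constructs the spaces.
Section 4 shows how to stay cheaply inside a shrinking set. Section 5
builds the full algorithm from this, and Section 6 proves a lower bound.
In Section 7 we choose the parameters and obtain the results stated
above. Section 8 lists open problems.

\section{Server problems and task systems}

Let $(X,d)$ be a metric space with $n$ points. In a {\it metrical task
system\/} an algorithm starts at a point $x_0$. At time $t$ it sees a task
$\sigma_t:X\to[0,\infty]$ that is finite somewhere, and it chooses a point
$x_t$. It pays the {\it movement cost\/} $d(x_{t-1},x_t)$ and the {\it
service cost\/} $\sigma_t(x_t)$.

The $(n-1)$-server problem on $X$ is a special case, in which $x_t$ is the
hole. Moving the hole from $x$ to $y$ means moving the server on $y$ to
$x$. A request is a task that is infinite at the requested point and zero
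elsewhere. (Allowing servers to move before they are needed does not
change the problem \cite{mms}.) Write $\srv(X)$ and $\tsk(X)$ for the
infima of the competitive factors of randomized algorithms for the two
problems. Then
$$\srv(X)\le\tsk(X).$$
We shall prove upper bounds on $\tsk$ and lower bounds on $\srv$.

The {\it work function\/} is defined by $w_0(x)=d(x_0,x)$ and
\begin{equation}\label{work}
w_t(x)=\min_{y}\,\{w_{t-1}(y)+\sigma_t(y)+d(y,x)\}.
\end{equation}
It is the least cost of serving the first $t$ tasks and then moving to
$x$. It can be computed on-line, and it does not decrease with $t$. The
optimum cost of the first $t$ tasks is $\opt_t=\min_x w_t(x)$. We write
$\opt$ for the optimum cost of the whole sequence.

For lower bounds it is convenient to use {\it set chasing}. Here each
request is a nonempty set $V\subseteq X$, and the algorithm must move
into $V$. The following fact is folklore (see \cite{bcr}).

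\begin{lemma}\label{chase}
If no randomized set chasing algorithm on $X$ has a competitive factor
below $c$, then $\srv(X)\ge c$.
\end{lemma}

\begin{proof}
Scale the nonzero distances to lie in $[1,D]$. Replace each set $V$ by
$J$ rounds, each of which requests all the points outside $V$. This does
not increase the optimum cost. Given a server algorithm, answer $V$ by
the first point of $V$ that its hole occupies during these rounds. If
there is no such point, answer by any point of $V$. This is a detour of
at most $2D$ from the path of the hole, and in this case the hole has
moved in every round. The cost of chasing is therefore at most $1+2D/J$
times the cost of the server algorithm, and $J$ is arbitrary.
\end{proof}

\section{Random metric spaces}

Fix an integer $D\ge2$. A {\it profile\/} is a sequence
$0=a_0<a_1<\cdots<a_D=1$ such that $a_i+a_j\le a_{i+j}$ whenever $i+j<D$.
In our spaces a ball of radius $r$ will have about $n^{a_r}$ points.
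Define
\begin{equation}\label{constants}
f(y)=\sum_{i=0}^{D-1}\min(y,\,1-a_i),\qquad
\beta=\frac{f(1)}{D},\qquad
\gamma=\max_{1\le r\le D}\frac{f(a_r)}{r}.
\end{equation}
It will turn out that searching $n^y$ candidates costs about $f(y)\ln n$,
and that the optimal factor is between about $\beta\ln n$ and about
$\gamma\ln n$.

Also fix $0<\eps<1$, and put $\delta=\eps/(22D)$. From now on $n$ is
large in terms of the profile and $\eps$. The constants in $O(\cdot)$
may depend on these, but not on $n$ or on the requests.

Let $X$ be a set of $n$ points. For each $1\le r<D$ form a directed graph
$G_r$ on $X$, in which each ordered pair (loops included) is an arc with
probability $p_r=n^{a_r-1}$. All these choices are independent. Regard
each arc of $G_r$ as an undirected edge of length $r$. Let $d(x,y)$ be the
length of a shortest path from $x$ to $y$, or $D$ if there is no shorter
path. This is a metric whose nonzero values lie in $\{1,\ldots,D\}$.

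Write $e_r(A,B)$ for the number of arcs of $G_r$ from $A$ to $B$, and put
$$s_r=n^{1-a_r}\ln^2n\qquad(0\le r<D).$$

\begin{lemma}\label{space}
With probability tending to one, the following hold.
\begin{enumerate}
\item[\rm(a)] For $0\le r\le D$, every closed ball of radius $r$ has at
most $8^Dn^{a_r}$ points.
\item[\rm(b)] For $1\le r<D$ and all $A,B\subseteq X$ with
$|A|,|B|\ge s_r$,
$$(1-\delta)p_r|A||B|\le e_r(A,B)\le(1+\delta)p_r|A||B|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
By the Chernoff bound, with probability tending to one all in-degrees and
out-degrees in every $G_i$ are at most $2n^{a_i}$. Let $r<D$. There are
$2^r$ sequences of positive integers with sum at most $r$, counting the
empty one. If $i_1,\ldots,i_j$ is one of them, the number of paths from a
given point with these edge lengths is at most
$4^jn^{a_{i_1}+\cdots+a_{i_j}}\le4^rn^{a_r}$. This proves (a), the case
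$r=D$ being trivial.

For (b), fix sizes $s_r\le i\le j$. There are at most $2n^{2j}$ pairs of
sets with these sizes. For each pair $e_r(A,B)$ is binomial with mean
$p_rij\ge j\ln^2n$, so (b) fails for it with probability at most
$2\exp(-\delta^2j\ln^2n/3)$. The sum over all pairs, all sizes and all
$r$ tends to zero.
\end{proof}

In Sections 4 and 5 the space is fixed and has properties (a) and (b).

\section{The hiding algorithm}

Suppose that nonempty sets $Y_0\supseteq Y_1\supseteq\cdots$ are revealed
one at a time, and that we must always be in the current set. Jumping to
a uniformly random point whenever necessary costs up to $D$ per jump. The
{\it hiding algorithm\/} makes almost all of its jumps along arcs of
$G_r$, where $r$ is as small as the size of the set permits. Its cost is
described by the function
$$F(m)=\sum_{i=0}^{D-1}\ln\min(m,\,s_i\ln n).$$
We shall use the following properties, all immediate from the definition.
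The function $F$ is nondecreasing, $F(1)=0$, and its slope as a function
of $\ln m$ is at most $D$. For $m,m'\ge1$ and $y\ge0$,
\begin{equation}\label{Fbounds}
F(mm')\le F(m)+F(m'),\qquad F(n^y)\le f(y)\ln n+3D\ln\ln n .
\end{equation}

\begin{theorem}\label{hiding}
There is a randomized on-line algorithm that starts at a uniformly random
point of $Y_0$, is always in the current set, and has expected movement
cost at most
$$(1+\eps)\bigl(F(|Y_0|)-F(|Y_t|)\bigr)+1$$
up to time $t$, for every sequence of sets fixed in advance.
\end{theorem}

\begin{proof}
By the triangle inequality we may assume that points are removed one at a
time. We divide the removals into {\it blocks}. At the start of each
block the position of the algorithm will be uniform on the current set
$A$. Let $m=|A|$, and let $r$ be the number of indices $0\le i<D$ with
$s_i\ln n>m$. Then $r\ge1$, and for $0<b<m$,
\begin{equation}\label{drop}
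F(m)-F(m-b)\ge r\ln\frac{m}{m-b}\ge\frac{rb}{m}.
\end{equation}

If $r=D$, the block consists of one removal. If our point is removed we
jump to a uniformly random remaining point. The position stays uniform.
The expected cost is at most $D/m$, which is covered by (\ref{drop}).

Now let $r<D$, so that $m\ge s_r\ln n$. The block consists of
$b=\lfloor\delta m\rfloor$ removals; note that $b\ge s_r/\delta$. Call
$x\in A$ {\it regular\/} if it has at least $(1-\delta)p_rm$ arcs of $G_r$
into $A$. By (b), fewer than $s_r$ points of $A$ are irregular. The
algorithm acts as follows.
\begin{description}
\item[First jump:] If the point $x$ at which we began the block is
removed, and $x$ is regular, choose $y$ uniformly among the
out-neighbors of $x$ in $A$. If $y$ is still present, move to $y$.
\item[Fallback:] If $x$ is removed and is irregular, or if $y$ was
already removed, or if $y$ is removed later in the block, jump to a
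uniformly random remaining point. Do the same whenever our point is
removed in the rest of the block.
\item[Correction:] At the end of the block, make the position uniform on
the remaining points, moving with the least possible probability.
\end{description}
The correction can be made on-line, because the distribution of the
position is determined by the sets seen so far. Its probability of moving
is the total variation distance from that distribution to the uniform
one.

Let $B$ be the set of points removed in the block. For $C\subseteq A$,
let $\lambda(C)$ be the probability that $x$ is regular and $y\in C$,
given that $x\in B$. Enlarge $C$ to a set $C'$ with
$s_r\le|C'|\le|C|+s_r+1$. By (b),
\begin{equation}\label{mix}
\lambda(C)\le\frac{e_r(B,C')}{b(1-\delta)p_rm}
\le\frac{1+\delta}{1-\delta}\cdot\frac{|C|+s_r+1}{m}
\le\frac{|C|}{m}+4\delta .
\end{equation}
Given $x\in B$, the fallback is used exactly when $x$ is irregular or
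$y\in B$. The probability $\varphi$ of this satisfies
$$\varphi\le s_r/b+\lambda(B)\le6\delta .$$
Once the fallback is in use, the position is uniform on the remaining
points, so the expected number of fallback jumps is at most
$1+b/(m-b)\le2$.

Let $U$ be the uniform distribution on $A\setminus B$. Just before the
correction, we are in a set $C\subseteq A\setminus B$ with probability
$$\Bigl(1-\frac bm\Bigr)U(C)+\frac bm\bigl(\lambda(C)+\varphi U(C)\bigr)
\le U(C)+10\delta\,\frac bm .$$
Here we used (\ref{mix}) and $|C|/m\le U(C)$. The correction therefore
moves with probability at most $10\delta b/m$.

The first jump costs at most $r$, and every other move costs at most $D$.
The expected cost of the block is thus at most
$$\frac bm\,(r+12\delta D+10\delta D)=\frac bm\,(r+\eps)
\le(1+\eps)\bigl(F(m)-F(m-b)\bigr).$$
An unfinished last block costs no more than it would if it were
completed, which is at most $\delta(D+\eps)\le1$. Summing over the blocks
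proves the theorem.
\end{proof}

\section{The level algorithm}

We now serve arbitrary tasks. Put
$$\eta=\frac1{\lceil1/\eps\rceil},\qquad
\kappa=\frac{\eps\eta}{4D},\qquad
c=(\gamma+\eps)\ln n,\qquad T=\sqrt{\ln n}.$$
A {\it level\/} is a nonnegative integer multiple of $\eta$. For real
$\tau$ let
$$S_\tau(t)=\{x:w_t(x)\le\tau\}.$$
These are the points at which an off-line algorithm could be after paying
at most $\tau$. Each of these sets can only shrink with time. The {\it
value\/} of level $\tau$ is
$$v_\tau(t)=F(|S_\tau(t)|)-c\tau,$$
or $-\infty$ if the set is empty. Thus values never increase.

Each level draws a number $\xi_\tau$ uniformly from $[0,T]$,
independently and once only. The {\it leader\/} at time $t$ is the level
that maximizes $v_\tau(t)+\xi_\tau$, with ties going to the lowest. The
maximum exists because $v_\tau(t)\le F(n)-c\tau$.

We would like to hide in the set of the leader. The danger is that some
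points of $S_\tau$ can receive expensive tasks without leaving $S_\tau$.
Call $x\in S_\tau(t)$ {\it unsafe\/} for $\tau$ at time $t$ if
$$w_t(x)\le\tau-\eta,\qquad\mbox{or}\qquad
w_t(y)+d(y,x)\le\tau\ \mbox{ for some }y\ne x.$$
The other points of $S_\tau(t)$ are {\it safe}. The price $c$ has been
chosen so that the leader has few unsafe points.

\begin{lemma}\label{leader}
If $\tau$ is the leader at time $t$, then at most $n^{-\kappa}|S_\tau(t)|$
points are unsafe for $\tau$, and $\tau<\opt_t+D$.
\end{lemma}

\begin{proof}
We omit $t$ from the notation. Let $u\in\{\eta,1,2,\ldots,D\}$. Put $a=0$
if $u=\eta$, and $a=a_u$ otherwise. In both cases $f(a)\le\gamma u$. We
claim that
\begin{equation}\label{lower}
|S_{\tau-u}|\le n^{-a-2\kappa}|S_\tau| .
\end{equation}
If not, then $S_{\tau-u}$ is nonempty, so $\tau-u$ is a level. By
(\ref{Fbounds}), and since $f$ has slope at most $D$,
\begin{align*}
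F(|S_\tau|)-F(|S_{\tau-u}|)&\le F(n^{a+2\kappa})\\
&\le(\gamma u+\eps\eta/2)\ln n+3D\ln\ln n\;<\;cu-T .
\end{align*}
This says that $v_{\tau-u}>v_\tau+T$, so $\tau$ is not the leader. The
claim follows.

An unsafe point lies in $S_{\tau-\eta}$, or within distance $r$ of
$S_{\tau-r}$ for some $r\in\{1,\ldots,D\}$. By (\ref{lower}) and property
(a), there are at most
$(1+D8^D)n^{-2\kappa}|S_\tau|\le n^{-\kappa}|S_\tau|$ such points.
Finally, (\ref{lower}) with $u=D$ shows that $S_{\tau-D}$ is empty, which
means that $\tau-D<\opt_t$.
\end{proof}

The {\it level algorithm\/} divides time into {\it phases}. After each
task it updates the work function and the leader, and then moves.
\begin{description}
\item[Starting a phase:] Suppose that a phase starts at time $t_0$ with
leader $\tau$. Let $R$ be the set of points that are safe for $\tau$ at
time $t_0$. Move to a uniformly random point of $R$.
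\item[Continuing:] Run the hiding algorithm, with fresh random choices,
on the sets $Y_t=R\cap S_\tau(t)$.
\item[Ending:] A new phase starts at the first time $t$ at which $\tau$ is
not the leader, or at which $|S_\tau(t)|<2n^{-\kappa}|S_\tau(t_0)|$.
\end{description}
The first phase starts at time one. By Lemma~\ref{leader} and the ending
rule, at every time $t$ of the phase we have
\begin{equation}\label{half}
|Y_t|\ge|S_\tau(t)|-n^{-\kappa}|S_\tau(t_0)|\ge|S_\tau(t)|/2>0 .
\end{equation}
So the algorithm is well defined.

\begin{theorem}\label{upper}
The level algorithm is competitive for metrical task systems on $X$, with
factor
$$(1+\eps)^2(\gamma+\eps)\ln n+O(\sqrt{\ln n}).$$
\end{theorem}

\begin{proof}
We first bound the cost of a phase by the fall in the value of its
leader. We then bound the sum of these falls, and finally the number of
phases.

Fix the tasks and the numbers $\xi_\tau$. This determines the phases and
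all the sets $Y_t$. Consider a phase that occupies the times
$t_0,\ldots,t_1$ and has leader $\tau$. Let
$\Delta=v_\tau(t_0)-v_\tau(t_1)$. The move at time $t_0$ costs at most
$D$. Let $M$ be the cost of the other moves of the phase. By
Theorem~\ref{hiding} and (\ref{half}),
$$\mathbb E M\le(1+\eps)(\Delta+D\ln2)+1 .$$

Next consider the service cost. Let $t_0\le t\le t_1$ and $x\in Y_t$.
Since $x$ was safe at time $t_0$, every $y\ne x$ satisfies
$$w_{t-1}(y)+\sigma_t(y)+d(y,x)\ge w_t(y)+d(y,x)
\ge w_{t_0}(y)+d(y,x)>\tau .$$
But $w_t(x)\le\tau$. So the minimum in (\ref{work}) is attained at $y=x$,
and
\begin{equation}\label{service}
\sigma_t(x)=w_t(x)-w_{t-1}(x).
\end{equation}
At time $t_0$ this is at most $\tau-\opt_{t_0-1}$, which by
Lemma~\ref{leader} is less than $D+\opt_{t_0}-\opt_{t_0-1}$. Divide the
later times of the phase into maximal stays at one point. Every move
costs at least one, so there are at most $M+1$ stays. During a stay at
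$x$ the costs (\ref{service}) telescope. Since $w_{t_0}(x)>\tau-\eta$,
their sum is at most $\eta$. As $\eta\le\eps$, the expected cost of the
whole phase is at most
\begin{equation}\label{phase}
(1+\eps)^2\Delta+(\opt_{t_0}-\opt_{t_0-1})+O(1).
\end{equation}

Let $\Psi(t)=\max_\tau(v_\tau(t)+\xi_\tau)$. This never increases, and
$\Delta=\Psi(t_0)-\Psi(t_1)$. Initially $\Psi\le F(n)+T$. At the end
$\Psi\ge-c(\opt+\eta)$, because the least level that is at least $\opt$
has a nonempty set. The sum of $\Delta$ over all phases is therefore at
most $c\cdot\opt+O(\ln n)$.

It remains to count the phases, now with random $\xi_\tau$. By
Lemma~\ref{leader}, only the $O(\opt+1)$ levels below $\opt+D$ can ever
lead. Fix one of them, $\tau$. If a phase of $\tau$ ends while $\tau$ is
still the leader, then $|S_\tau|$ has fallen by a factor of at least
$n^{\kappa/2}$ and is still positive. This happens at most $2/\kappa$
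times.

Otherwise the phase ends because $\tau$ leads at some time $t-1$ but not
at time $t$. Condition on the random numbers of all the other levels, and
let $\theta$ be the largest of their perturbed values at time $t-1$.
These values do not increase, so the event implies
$$v_\tau(t)+\xi_\tau\le\theta\le v_\tau(t-1)+\xi_\tau .$$
Its probability is at most $(v_\tau(t-1)-v_\tau(t))/T$. While $S_\tau$ is
nonempty, $v_\tau$ falls by at most $F(n)\le D\ln n$ in all, and $S_\tau$
becomes empty only once. So $\tau$ loses the lead at most
$1+D\sqrt{\ln n}$ times in expectation.

The expected number of phases is thus $O(\sqrt{\ln n})(\opt+1)$. Summing
(\ref{phase}) shows that the expected cost of the algorithm is at most
$$\bigl((1+\eps)^2c+O(\sqrt{\ln n})\bigr)\opt+O(\ln n).$$
\end{proof}

It is instructive to see where the two properties of the space were used.
Property (b) makes large sets cheap to search. Property (a) prevents the
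adversary from producing a large set cheaply. The same arcs are
responsible for both, and this is why the factor cannot be made
arbitrarily small by a choice of profile.

\section{A lower bound}

The lower bound for paging eliminates candidates until one is left. We do
the same in a random order, but also discard candidates that are close to
one another, so that the remaining moves become longer.

\begin{lemma}\label{search}
Let $X$ have $n$ points and nonzero distances in $\{1,\ldots,D\}$, and let
$Y\subseteq X$ have $N\ge1$ points. Suppose that
$1\le b_0\le\cdots\le b_{D-1}$, and that for each $r<D$ every point of $Y$
has at most $b_r$ points of $Y$ within distance $r$. Then there is a
random decreasing sequence of nonempty subsets of $Y$ on which every
deterministic set chasing algorithm has expected cost at least
$$\sum_{r=0}^{D-1}\ln\frac N{b_r}-O(\ln\ln n).$$
\end{lemma}

\begin{proof}
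Order $Y$ uniformly at random, and let $U_m$ consist of its last $m$
points. Put $m_r=\lfloor N/(b_r\ln n)\rfloor$. A point of $U_{m_r}$ is
{\it crowded at stage $r$\/} if another point of $U_{m_r}$ is within
distance $r$ of it. Let $V_m$ consist of the points of $U_m$ that are not
crowded at any stage $r$ with $m_r\ge m$. We request
$V_N,V_{N-1},\ldots,V_1$, stopping before the first empty set.

The sets decrease, and $V_N,\ldots,V_m$ are determined by the first $N-m$
points of the order. Distinct points of $V_m$ are at distance at least
$h(m)$, where $h(m)$ is the number of indices $r$ with $m_r\ge m$.

If $m_r\ge2$, each of the last two points is crowded at stage $r$ with
probability at most $(m_r-1)(b_r-1)/(N-1)\le1/\ln n$. Hence, for every
$m\ge2$, we have $|V_m|\ge2$ with probability at least $1-2D/\ln n$.

Let $m\ge2$, and suppose that $m-1$ is not one of the numbers $m_r$.
Condition on the first $N-m$ points, and suppose that $|V_m|\ge2$. The
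position of the algorithm in $V_m$ is now determined, and with probability
$1/m$ it is the next point of the order. In that case $V_{m-1}$ is $V_m$
without this point, and the algorithm must pay at least $h(m)$.

At most $D$ values of $m$ were excluded. The expected cost is therefore
at least
$$\Bigl(1-\frac{2D}{\ln n}\Bigr)\sum_{m=2}^N\frac{h(m)}m-D^2 .$$
The sum is at most $D\ln n$, and it is at least
$\sum_r(\ln(m_r+1)-1)\ge\sum_r\ln(N/b_r)-O(\ln\ln n)$.
\end{proof}

\begin{theorem}\label{lowerthm}
Every space of Section 3 with property {\rm(a)} satisfies
$$\srv(X)\ge\beta\ln n-O(\ln\ln n).$$
\end{theorem}

\begin{proof}
Apply Lemma~\ref{search} with $Y=X$ and $b_r=8^Dn^{a_r}$, and concatenate
independent copies of the sequence. On each copy an on-line algorithm pays
at least
$$\sum_{r<D}(1-a_r)\ln n-O(\ln\ln n)=f(1)\ln n-O(\ln\ln n)$$
in expectation. This also holds for a randomized algorithm, by averaging
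over its random choices. The off-line algorithm pays at most $D$ per
copy, by moving at once to a point of the last set. Let the number of
copies grow, and apply Lemma~\ref{chase}.
\end{proof}

\section{Choosing the profile}

The bounds of the last two sections meet when $\beta$ and $\gamma$ agree.
We now make them nearly agree while keeping $\gamma$ small. Let $g(u)$ be
the number of indices $0\le i<D$ with $a_i\le u$. For $0\le y\le1$ the
definition (\ref{constants}) can be written as
\begin{equation}\label{integral}
f(y)=\int_0^y g(1-s)\,ds .
\end{equation}
We want $f(a_r)$ to be proportional to $r$, that is, we want $f$ to be
nearly proportional to $g$. This suggests taking $g$ to be a sine.

\begin{theorem}\label{main}
There are metric spaces $X_k$ with $k+1$ points such that, as
$k\to\infty$,
$$\srv(X_k)=(2/\pi+o(1))\ln k\qquad\mbox{and}\qquad
\tsk(X_k)=(2/\pi+o(1))\ln k .$$
In particular, for every sufficiently large $k$ there is a $k$-server
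problem on $k+1$ points whose randomized competitive factor is less than
$0.64H_k$.
\end{theorem}

\begin{proof}
Take
$$a_r=\frac2\pi\arcsin\frac rD .$$
This is a convex function of $r$ that vanishes at zero. It is therefore a
profile, and $a_r\le r/D$. For $0<s\le1$, the condition $a_i\le1-s$ means
$i\le D\cos(\pi s/2)$, so
$$D\cos(\pi s/2)\le g(1-s)\le D\cos(\pi s/2)+1 .$$
Integrating from $0$ to $a_r$ and using (\ref{integral}) gives
$$\frac{2r}\pi\le f(a_r)\le\frac{2r}\pi+\frac rD .$$
Thus $2/\pi\le\beta\le\gamma\le2/\pi+1/D$. Take $\eps=1/D$. By
Lemma~\ref{space} and Theorems \ref{upper} and \ref{lowerthm}, for all
$n\ge n_0(D)$ there is a space with $n$ points in which
$$\frac2\pi-\frac1D\le\frac{\srv}{\ln n}\le\frac{\tsk}{\ln n}
\le\Bigl(1+\frac1D\Bigr)^2\Bigl(\frac2\pi+\frac2D\Bigr)+\frac1D .$$
Put $n=k+1$, and let $D$ tend to infinity slowly enough that
$n\ge n_0(D)$. The last assertion follows because $2/\pi<0.64$.
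\end{proof}

No other profile gives a smaller constant in Theorem~\ref{upper}. Indeed,
if $a_{r-1}\le y<a_r$, then $f(y)\le f(a_r)\le\gamma r=\gamma g(y)$.
Multiply by $\sin(\pi y/2)$, integrate over $[0,1]$, and use
(\ref{integral}) to exchange the order of integration. The result is
$$\frac2\pi\int_0^1g(u)\sin\frac{\pi u}2\,du
\le\gamma\int_0^1g(u)\sin\frac{\pi u}2\,du ,$$
so $\gamma\ge2/\pi$ for every profile.

When there are only two distances we can find the factor for every
profile. For $D=2$ and $a_1=\alpha$, the space is a random graph whose
edges are present independently with probability about $2n^{\alpha-1}$.
Adjacent points are at distance one, and other pairs at distance two.

\begin{theorem}\label{graphs}
Fix $0<\alpha<1$, and let $X$ be this random space. Then both
$\srv(X)/\ln n$ and $\tsk(X)/\ln n$ converge in probability to
$$\max\{\,1-\alpha/2,\ \min(2\alpha,1)\,\}.$$
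\end{theorem}

\begin{proof}
Here $f(\alpha)=\alpha+\min(\alpha,1-\alpha)=\min(2\alpha,1)$ and
$f(1)=2-\alpha$. The displayed quantity is therefore $\gamma$. Since
$\eps$ is arbitrary, Lemma~\ref{space} and Theorem~\ref{upper} give the
upper bound. Theorem~\ref{lowerthm} gives the lower bound $1-\alpha/2$.

For the other lower bound, let $z=\max(2\alpha-1,0)$. By the Chernoff
bound, with probability tending to one every point has at least
$n^\alpha/2$ neighbors, and any two points have at most $n^z\ln^2n$ common
neighbors. Starting from a point $x$, apply Lemma~\ref{search} to the set
$Y$ of neighbors of $x$, with $b_0=1$ and $b_1=1+n^z\ln^2n$. The on-line
algorithm pays at least
$$(2\alpha-z)\ln n-O(\ln\ln n)=\min(2\alpha,1)\ln n-O(\ln\ln n)$$
in expectation. The off-line algorithm pays one to move from $x$ to a
fixed point of the last set. Repeat from that point with a fresh random
order, and apply Lemma~\ref{chase}.
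\end{proof}

The limit in Theorem~\ref{graphs} is less than one exactly when
$\alpha<1/2$. Its least value is $4/5$, at $\alpha=2/5$.

\section{Extensions}

The main problem left open is to find the easiest space. Let $c_k$ be the
infimum of the randomized competitive factors of the $k$-server problem
over all spaces with more than $k$ points. The lower bound of \cite{bcr}
and Theorem~\ref{main} give
$$0<\liminf_{k\to\infty}\frac{c_k}{\ln k}
\le\limsup_{k\to\infty}\frac{c_k}{\ln k}\le\frac2\pi .$$
We do not claim that $2/\pi$ is the true value. The calculation after
Theorem~\ref{main} limits only our analysis, which judges a set of
candidates by its size alone. An algorithm might gain more by noticing
that the candidates are close together.

Our spaces have $k+1$ points, as do those used in \cite{bcr} for the
$\Omega(\log^2k)$ lower bound. We do not know whether a space with $2k$
points can be easier than paging. An extension of the level algorithm
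would have to keep track of many holes at once.

Finally, our proof needs $k$ to be large. It would be interesting to know
the smallest $k$ for which some space has a factor below $H_k$, and to
have an example small enough to be solved exactly.

\begin{thebibliography}{99}

\bibitem{bbm} Y. Bartal, B. Bollob\'as and M. Mendel. Ramsey-type theorems
for metric spaces with applications to online problems. {\it J. Comput.
System Sci.}, 72:890--921, 2006.

\bibitem{blmn} Y. Bartal, N. Linial, M. Mendel and A. Naor. On metric
Ramsey-type phenomena. {\it Ann. of Math.}, 162:643--709, 2005.

\bibitem{bb} A. Blum and C. Burch. On-line learning and the metrical task
system problem. {\it Machine Learning}, 39:35--58, 2000.

\bibitem{bkrs} A. Blum, H. Karloff, Y. Rabani and M. Saks. A decomposition
theorem for task systems and bounds for randomized server problems.
{\it SIAM J. Comput.}, 30:1624--1661, 2000.

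\bibitem{bls} A. Borodin, N. Linial and M. Saks. An optimal on-line
algorithm for metrical task system. {\it J. ACM}, 39:745--763, 1992.

\bibitem{bcr} S. Bubeck, C. Coester and Y. Rabani. The randomized
$k$-server conjecture is false! In {\it Proc. 55th ACM Symposium on Theory
of Computing}, 2023. arXiv:2211.05753.

\bibitem{cl} M. Chrobak and L. L. Larmore. The server problem and on-line
games. In {\it On-Line Algorithms}, DIMACS Series, volume 7, 1992.

\bibitem{ckz} C. Coester, E. Koutsoupias and M. Zbysi\'nski. The
$k$-server conjecture is true. arXiv:2609.15979, 2026.

\bibitem{fklmsy} A. Fiat, R. M. Karp, M. Luby, L. A. McGeoch, D. D.
Sleator and N. E. Young. Competitive paging algorithms. {\it J.
Algorithms}, 12:685--699, 1991.

\bibitem{kv} A. Kalai and S. Vempala. Efficient algorithms for online
decision problems. {\it J. Comput. System Sci.}, 71:291--307, 2005.

\bibitem{kmmo} A. R. Karlin, M. S. Manasse, L. A. McGeoch and S. Owicki.
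Competitive randomized algorithms for nonuniform problems. {\it
Algorithmica}, 11:542--571, 1994.

\bibitem{krr} H. Karloff, Y. Rabani and Y. Ravid. Lower bounds for
randomized $k$-server and motion-planning algorithms. {\it SIAM J.
Comput.}, 23:293--312, 1994.

\bibitem{mms} M. S. Manasse, L. A. McGeoch and D. D. Sleator. Competitive
algorithms for server problems. {\it J. Algorithms}, 11:208--230, 1990.

\bibitem{ms} L. A. McGeoch and D. D. Sleator. A strongly competitive
randomized paging algorithm. {\it Algorithmica}, 6:816--825, 1991.

\bibitem{oai} OpenAI. Squared-logarithmic randomized $k$-server on
arbitrary metrics. Preprint, github.com/openai/math, September 2026.

\end{thebibliography}

\end{document}
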